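\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\G}{\Gamma}
\newcommand{\cc}{\mathbb C}
\newcommand{\rr}{\mathbb R}
\newcommand{\zz}{\mathbb Z}
\newcommand{\qq}{\mathbb Q}
\newcommand{\ff}{\mathbb F}
\newcommand{\oo}{\mathcal O}
\newcommand{\R}{\mathcal R}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\lead}{lt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\title{Stability without rigidity for dense subgroups\\ in simple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study deformations of finitely generated dense subgroups in simple Lie groups.
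A.~Glutsyuk proved that such a subgroup acquires new relations under arbitrarily small
perturbations if it is free, or if it has sufficiently many deformations. He asked
whether a dense subgroup can have nontrivial deformations and yet acquire no new
relation. In $PSL_2(\cc)$ this is excluded, for torsion-free groups, by Sullivan's
structural stability theorem. We show that it does happen in higher rank, and even
globally. We construct virtually free dense subgroups in $SU(n)$ whose entire
deformation space is a torus of arbitrarily large dimension consisting of injective
representations. An explicit one-parameter example is given in $Sp(3)$. In the
complexified groups, the same families deform dense subgroups into discrete ones without
creating a relation.
\end{abstract}

\tableofcontents

\section{Introduction and plan of the paper}

\subsection{Main result: stability without rigidity. Plan of the paper}

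Let $G$ be a connected simple Lie group and $\G$ a finitely generated group. Write
$R(\G,G)$ for the space of homomorphisms $\G\to G$ and $X(\G,G)$ for the character
variety. A representation is \emph{dense} (\emph{discrete}) if its image is. It is
\emph{structurally stable} if all representations in some neighborhood of it are
injective.

Answering a question of \'E.~Ghys, Glutsyuk \cite[Theorem 1.2]{Gl} showed that a dense
representation of a free group is never structurally stable. He obtained the same
conclusion for an arbitrary $\G$ and an algebraic $G$ when $X(\G,G)$ has dimension at
least $\dim G$ at the given point \cite[Theorem 1.8]{Gl}. At the other extreme, an
injective dense representation is structurally stable for a trivial reason if all nearby
representations are conjugate to it. He then asked \cite[Question 3]{Gl} whether, for
simple $G$, there exists a structurally stable dense representation that is \emph{not}
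isolated in $X(\G,G)$.

We show that such representations exist, and that injectivity can persist along all
deformations, small or not.

\begin{definition}
Let $G$ be compact. A connected component $\R$ of $R(\G,G)$ is a \emph{stable component}
if every representation in $\R$ is injective, and the representations in some open dense
subset of $\R$ are dense.
\end{definition}

Our main result is the following theorem.

\begin{theorem}\label{main}
For every $d\geq1$ there exist an integer $n$ and a finitely generated virtually free
group $\G$ such that $R(\G,SU(n))$ has a stable component whose conjugacy classes form a
torus of dimension at least $d$.
\end{theorem}

One example can be written down explicitly. View $Sp(3)$ as the group of unitary
$3\times3$ quaternionic matrices. Let $C\simeq Q_8\times\zz/3$ be its subgroup generated
by the scalar matrices $\mathbf i$, $\mathbf j$ and the cyclic permutation of
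coordinates. For $\mathbf u=\mathbf i,\mathbf j$ set
$$D(\mathbf u)=\diag\big(e^{2\pi\mathbf u/19},\,e^{14\pi\mathbf u/19},\,
e^{22\pi\mathbf u/19}\big).$$
Let $R_\theta\in SO(3)\subset Sp(3)$ be the rotation by the angle $\theta$ around the
axis $(1,1,1)$.

\begin{theorem}\label{explicit}
There is a group $\G=(\langle a\rangle*\langle b\rangle)\rtimes C$, with $a$ and $b$ of
order $19$, such that the inclusion of $C$ and the formulas
$$a\mapsto D(\mathbf i),\qquad b\mapsto R_\theta D(\mathbf j)R_\theta^{-1}$$
define an injective representation $\G\to Sp(3)$ for every $\theta\in\rr/2\pi\zz$. These
representations are pairwise non-conjugate, and they are dense when
$3\theta\notin2\pi\zz$. Their conjugates fill a stable component of $R(\G,Sp(3))$.
\end{theorem}

The dimension can grow linearly with the rank, provided that there are suitable primes
modulo which $2$ has large order.

\begin{theorem}\label{linear}
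Assume the Riemann hypothesis for Dedekind zeta functions. Then for every odd $m\geq3$
there exists a finitely generated virtually free group $\G$ such that $R(\G,Sp(m))$ has a
stable component whose conjugacy classes form a torus of dimension $(m-1)/2$.
\end{theorem}

\noindent{\bf Addendum to Theorems \ref{main}--\ref{linear}.} {\it In each of these
theorems let $G_\cc$ be the complexification of the compact group, and let $\R_\cc$ be the
connected component of $R(\G,G_\cc)$ containing the stable component. Then every
representation in $\R_\cc$ is injective. Moreover, $\R_\cc$ contains both representations
dense in $G_\cc$ and discrete ones.}

\begin{remark}
Thus Glutsyuk's instability theorem does not extend from free groups to virtually free
groups. In his second theorem the bound $\dim G$ cannot be replaced by any constant. By
Theorem \ref{linear}, it cannot be replaced by $(\operatorname{rank}G-1)/2$ either, under
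the hypothesis of that theorem.
\end{remark}

\begin{remark}
Theorems \ref{main} and \ref{explicit} are unconditional. A proof of the hypothesis of
Theorem \ref{linear} has recently been announced, see the account in \cite{FB}. We have
not examined that proof, and so keep the hypothesis in the statement.
\end{remark}

Our groups are amalgams of two finite groups. Since finite groups are rigid, all
deformations are obtained by conjugating one factor by an element $z$ of a torus. To
prove injectivity we extend a $p$-adic valuation to $\cc$, and show that a $p$-adic
ping-pong argument applies for \emph{every} complex value of $z$. It takes place in a
Grassmannian that depends on $z$. This is where higher rank is used: when one singular
value gap closes, another one is open.

The groups are constructed in Section 2, where we also describe their deformations and
give a density criterion. Theorem \ref{explicit} is proved in Section 3. Theorems
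\ref{main} and \ref{linear} are proved in Section 4, using a sieve lemma proved in
Section 5. The addendum is proved in Section 6.

\subsection{Historical remarks and open questions}

D.~Sullivan \cite{Su} proved that a structurally stable, finitely generated, torsion-free
subgroup of $PSL_2(\cc)$ is either rigid, or discrete and geometrically finite. For dense
subgroups of $SU(2)$, with or without torsion, the corresponding fact is elementary: along
a nontrivial deformation some trace varies, so some element of infinite order acquires
finite order.

The closest earlier example known to us appears in \cite[Subsection 3.2]{Gl}, where it is
attributed to the referee. It is a dense representation into a product of two compact
groups, rigid and injective in the first factor and deformable in the second one. This
mechanism is not available in a simple group.

Several of our tools are classical. Freeness arguments at a non-Archimedean place are due
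to J.~Tits \cite{Ti}. For the role of singular value gaps in higher rank, see \cite{BPS}.
Deforming an amalgam by the centralizer of the amalgamated subgroup is the bending
construction of \cite{JM}. The $1\times1$ analogue of Theorem \ref{explicit}, which has no
parameter, concerns two rotations of finite order around orthogonal axes. Such groups were
determined by C.~Radin and L.~Sadun \cite{RS}, and J.-P.~Serre \cite{Se} related groups
of this kind to the $2$-adic tree. In Subsection 4.3 we use the rectification trick of
additive number theory, cf.\ \cite{BLR}. Section 5 adapts an argument of R.~Gupta and
M.~R.~Murty \cite{GM}.

Our construction needs torsion and rank at least three. It does not answer the following
questions.

\medskip
\noindent{\bf Question 1.} {\it Does there exist a torsion-free, structurally stable,
non-rigid dense subgroup in a simple Lie group?}

\medskip
\noindent{\bf Question 2.} {\it Is every structurally stable dense subgroup of $SU(3)$
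locally rigid?}

\section{Preliminaries}

\subsection{Valuations, leading terms and gaps}

Fix a prime $p$, and extend the $p$-adic valuation of $\qq$ to a valuation
$v:\cc^*\to\rr$, for instance through a field isomorphism $\cc\simeq\overline{\qq}_p$.
Let $\oo$ be the valuation ring and $\kappa$ the residue field. Reduction to $\kappa$ is
denoted by a bar. Roots of unity of order prime to $p$ keep their order under reduction.

For a nonzero matrix $M$, let $v(M)$ be the least valuation of its entries. Choose
$\mu\in\cc^*$ with $v(\mu)=v(M)$. The \emph{leading term} $\lead(M)$ is the reduction of
$M/\mu$. It is defined up to a factor in $\kappa^*$. Clearly,
\begin{equation}\label{product}
\lead(M_1)\cdots\lead(M_s)\neq0\quad\Longrightarrow\quad
v(M_1\cdots M_s)=v(M_1)+\dots+v(M_s).
\end{equation}

By row and column operations, every $M\in GL_n(\cc)$ can be written as
$$M=K_1\diag(\mu_1,\dots,\mu_n)K_2,\qquad K_1,K_2\in GL_n(\oo),\qquad
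v(\mu_1)\leq\dots\leq v(\mu_n).$$
The numbers $v(\mu_i)$ are the \emph{exponents} of $M$. They depend only on $M$, because
$v(\wedge^JM)$ is the sum of the first $J$ of them.

\begin{definition}
Let $0<J<n$. The matrix $M$ has a \emph{gap at $J$} if $v(\mu_J)<v(\mu_{J+1})$. In this
case we define two subspaces of $\kappa^n$:
$$U(M)=\bar K_1\langle e_1,\dots,e_J\rangle,\qquad
W(M)=\bar K_2^{-1}\langle e_{J+1},\dots,e_n\rangle.$$
\end{definition}

If $M$ has a gap at $J$, then $\lead(\wedge^JM)$ has rank one and image $\wedge^JU(M)$.
For a $J$-dimensional subspace $U'$, it is nonzero on $\wedge^JU'$ exactly when
$U'\cap W(M)=0$. Also $W(M)$ is the annihilator of $U(M^t)$. Hence both subspaces depend
only on $M$ and $J$, and for $K,K'\in GL_n(\oo)$,
\begin{equation}\label{equiv}
U(KMK')=\bar K\,U(M),\qquad W(KMK')=(\bar K')^{-1}W(M).
\end{equation}

The next proposition is a form of the ping-pong lemma.

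\begin{proposition}\label{pingpong}
Let $M$ and $M^{-1}$ have a gap at the same $J$. Let $s\geq1$, and let
$g_1,\dots,g_{2s-1}\in GL_n(\oo)$ satisfy
$$\bar g_iU(M)\cap W(M^{-1})=0,\qquad \bar g_iU(M^{-1})\cap W(M)=0.$$
Then $w=Mg_1M^{-1}g_2M\cdots Mg_{2s-1}M^{-1}$ does not belong to $GL_n(\oo)$.
\end{proposition}

\begin{proof}
By the transversality assumptions, the leading terms of the $J$-th exterior powers of the
factors have nonzero product. By (\ref{product}),
$$v(\wedge^Jw)=s\big(v(\wedge^JM)+v(\wedge^JM^{-1})\big).$$
The expression in brackets is the sum of the $J$ smallest exponents of $M$ minus the sum
of the $J$ largest ones. It is negative, since $0<J<n$ and the exponents are not all
equal.
\end{proof}

\subsection{The groups $\G$ and their representations}

The construction depends on the following data:
\begin{itemize}
\item a power $q>1$ of the prime $p$, which is either odd or equal to $2$;
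\item an odd number $m\geq3$ prime to $p$; we set $n=qm$;
\item a prime $\ell\equiv1\pmod n$ and an element $\omega\in\ff_\ell^*$ of order $n$.
\end{itemize}
Set $\eta=e^{2\pi i/q}$, $\nu=e^{2\pi i/m}$ and $\zeta=e^{2\pi i/\ell}$. From now on the
basis of $\cc^k$ is indexed by $\zz/k$, and $S_k$ is the cyclic shift $e_j\mapsto e_{j+1}$.
We identify $\cc^n$ with $\cc^q\otimes\cc^m$ by $e_t=e_{t\bmod q}\otimes e_{t\bmod m}$, so
that $S_n=S_q\otimes S_m$. Consider the matrices
$$Y=\diag(\eta^j)_{j\in\zz/q},\qquad F=(\eta^{jk})_{j,k\in\zz/q},\qquad
D=\diag(\zeta^{\omega^t})_{t\in\zz/n}.$$
One has
\begin{equation}\label{fourier}
FS_qF^{-1}=Y,\qquad FYF^{-1}=S_q^{-1}.
\end{equation}
Put $\epsilon=1$ for odd $q$ and $\epsilon=i$ for $q=2$. The matrices
$$\epsilon S_q\otimes1,\qquad \epsilon Y\otimes1,\qquad 1\otimes S_m$$
generate a finite group $C$. Every prime divisor of $|C|$ divides $n$.

A \emph{circulant} is an $m\times m$ matrix commuting with $S_m$. The circulants are the
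matrices that are diagonal in the basis $f_k=(\nu^{jk})_{j\in\zz/m}$, $k\in\zz/m$. We write
$z_k$ for the eigenvalue of a circulant $z$ on $f_k$. For an invertible circulant $z$ set
$$M_z=F\otimes z.$$
By (\ref{fourier}), $M_z$ normalizes $C$ and induces an automorphism of $C$ that does not
depend on $z$.

Each element of $C$ is a diagonal matrix times a power of $S_n$, and
$S_n^{-1}DS_n=D^\omega$. Hence $C$ normalizes the cyclic group $\langle D\rangle$ of order
$\ell$. Therefore it also normalizes $\langle M_zDM_z^{-1}\rangle$, and its action on this
copy of $\zz/\ell$ does not depend on $z$. Use these two actions to define
$$\G=(\langle a\rangle*\langle b\rangle)\rtimes C=A*_CB,\qquad
A=\langle a\rangle\rtimes C,\quad B=\langle b\rangle\rtimes C,$$
where $a$ and $b$ have order $\ell$. The group $\G$ is infinite, finitely generated and
virtually free. It has the representations
\begin{equation}\label{rho}
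\rho_z(c)=c\quad(c\in C),\qquad\rho_z(a)=D,\qquad\rho_z(b)=M_zDM_z^{-1}.
\end{equation}
Multiplying $z$ by a scalar does not change $\rho_z$.

The eigenvalues of $D$ are distinct, and $C$ permutes its eigenlines transitively. Hence
$\rho_z(A)$ is irreducible, and so is $\rho_z(B)=M_z\rho_z(A)M_z^{-1}$.

\begin{proposition}\label{inj}
Suppose that $GL_n(\oo)$ contains none of the products
\begin{equation}\label{word}
M_zD^{x_1}M_z^{-1}D^{x_2}M_z\cdots M_zD^{x_{2s-1}}M_z^{-1},\qquad s\geq1,\quad
x_i\in\ff_\ell^*.
\end{equation}
Then $\rho_z$ is injective.
\end{proposition}

\begin{proof}
The restriction to $A$ is injective because $\ell\nmid|C|$, and
$\rho_z(A)\subset GL_n(\oo)$. Every element of $\G\setminus A$ lies in a double coset
$Ab^{x_1}a^{x_2}\cdots b^{x_{2s-1}}A$ with $x_i\neq0$. So its image is not in $GL_n(\oo)$.
\end{proof}

\subsection{The component of the representation variety}

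We specify the compact group $G$, its complexification $G_\cc$, and a complex torus
$Z_\cc$.

\medskip
\emph{Case of odd $q$.} Here $G=SU(n)$ and $G_\cc=SL_n(\cc)$. The torus $Z_\cc$ consists
of the circulants of determinant one, and has dimension $m-1$. The generators of $C$ have
determinant one because $n$ is odd, and $\det D=1$ because $\sum_t\omega^t=0$.

\medskip
\emph{Case $q=2$.} Here $G_\cc=Sp_{2m}(\cc)$ is the group preserving the tensor product of
the standard alternating form on $\cc^2$ and the standard symmetric form on $\cc^m$, and
$G=G_\cc\cap U(n)=Sp(m)$. The torus $Z_\cc$ consists of the circulants in $SO_m(\cc)$. It
is given by $z_0=1$, $z_kz_{-k}=1$, and has dimension $(m-1)/2$. The group $C$ lies in
$SU(2)\otimes SO(m)\subset G$. The form pairs $e_t$ with $e_{t+m}$, and $\omega^m=-1$, so
$D\in G$.

\medskip
In both cases let $Z\subset Z_\cc$ be the compact torus of unitary elements. A scalar
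multiple of $F\otimes1$ lies in $G$. Thus $\rho_z\in R(\G,G_\cc)$ for $z\in Z_\cc$, and
$\rho_z\in R(\G,G)$ for $z\in Z$. Set
$$\R=\{g\rho_zg^{-1}\mid g\in G,\ z\in Z\},\qquad
\R_\cc=\{g\rho_zg^{-1}\mid g\in G_\cc,\ z\in Z_\cc\}.$$

\begin{proposition}\label{component}
The sets $\R$ and $\R_\cc$ are connected components of $R(\G,G)$ and $R(\G,G_\cc)$
respectively. The representations $\rho_z$ and $\rho_{z'}$ have the same character only if
$z^{-1}z'$ is scalar. In particular, the conjugacy classes in $\R$ form a torus of
dimension $\dim Z$, which injects into $X(\G,G)$.
\end{proposition}

\begin{proof}
We treat $\R$; the proof for $\R_\cc$ is the same. In the space of representations of a
finite group into a Lie group, every conjugacy class is open \cite{We}, and hence closed.
So the set $\R'$ of those $\rho\in R(\G,G)$ whose restrictions to $A$ and to $B$ are each
conjugate to the corresponding restriction of $\rho_1$ is open and closed. It contains the
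connected set $\R$.

Conversely, let $\rho\in\R'$. After a conjugation, $\rho|_A=\rho_1|_A$ and
$\rho|_B=g\rho_1|_Bg^{-1}$ with $g\in G$. Then $g$ centralizes $C$. Since $S_q$ and $Y$
act irreducibly on $\cc^q$, we get $g=1\otimes z$ with $z$ a circulant. As $g\in G$, a
scalar multiple of $z$ lies in $Z$. Thus $\rho=\rho_z\in\R$, and $\R=\R'$.

Irreducible representations with the same character are conjugate in $GL_n(\cc)$. A matrix
conjugating $\rho_z$ to $\rho_{z'}$ centralizes $\rho_z(A)$, so it is scalar and
$\rho_z=\rho_{z'}$. Then $1\otimes z'z^{-1}$ centralizes $\rho_z(B)$, and it is scalar too.
Finally, $Z$ contains only finitely many scalars.
\end{proof}

\subsection{A density criterion}

Let $\mathfrak g$ be the Lie algebra of $G_\cc$ and $\mathfrak t$ its diagonal Cartan
subalgebra. We say that $D$ \emph{separates roots} if the eigenvalues of $\Ad D$ on the
root spaces are pairwise distinct and different from $1$.

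Call $z\in Z_\cc$ \emph{generic} if all entries of $z$ and $z^{-1}$ are nonzero. Each entry
of $z$ is a nontrivial linear combination of the distinct characters $z_k$ of $Z_\cc$.
Hence the generic elements form an open dense subset both in $Z_\cc$ and in $Z$.

\begin{proposition}\label{dense}
Let $D$ separate roots, $z\in Z_\cc$ be generic, and $\rho_z$ be injective. Then
$\rho_z(\G)$ is Zariski dense in $G_\cc$. If in addition $z\in Z$, then it is dense in $G$.
\end{proposition}

\begin{proof}
The Lie algebra $\mathfrak h$ of the Zariski closure is nonzero, since $\G$ is infinite.
An $\Ad D$-invariant subspace of $\mathfrak g$ is the sum of a subspace of $\mathfrak t$
and some root spaces, so it is normalized by $\mathfrak t$. This applies to $\mathfrak h$
and to $M_z^{-1}\mathfrak hM_z$. Hence the normalizer $\mathfrak n$ of $\mathfrak h$ in
$\mathfrak g$ contains $\mathfrak t$ and $M_z\mathfrak tM_z^{-1}$.

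Let $E=\diag(1,0,\dots,0)$, of size $m$. Then $Y\otimes E\in\mathfrak t$, and therefore
$$M_z(Y\otimes E)M_z^{-1}=S_q^{-1}\otimes zEz^{-1}\in\mathfrak n.$$
Since $\mathfrak n\supset\mathfrak t$, all root components of this matrix lie in
$\mathfrak n$. All entries of $zEz^{-1}$ are nonzero. So for odd $q$ the algebra
$\mathfrak n$ contains all matrix units in the $m\times m$ blocks $(j-1,j)$, $j\in\zz/q$,
and these generate $\mathfrak{sl}_n$. For $q=2$ it contains all root spaces in the two
off-diagonal blocks, and these generate $\mathfrak{sp}_{2m}$. Thus $\mathfrak h$ is a
nonzero ideal, and $\mathfrak h=\mathfrak g$.

The last statement holds because closed subgroups of $G$ are real algebraic.
\end{proof}

\section{A special case: proof of Theorem \ref{explicit}}

Take $q=p=2$, $m=3$, $\ell=19$ and $\omega=-7$. Since $7^2\equiv11$ and $7^3\equiv1$
modulo $19$,
$$D=\begin{pmatrix}\Delta&0\\0&\Delta^{-1}\end{pmatrix},\qquad
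\Delta=\diag(\zeta,\zeta^7,\zeta^{11}),\qquad F=\begin{pmatrix}1&1\\1&-1\end{pmatrix}.$$
Identify $\mathbf i=iY$ and $\mathbf j=iS_2$. Then $D=D(\mathbf i)$,
$F\mathbf iF^{-1}=\mathbf j$ and $Z=\{R_\theta\}$. So the representations (\ref{rho}) with
$z\in Z$ are those of the theorem.

The eigenvalues of $\Ad D$ on the $18$ root spaces are the $\zeta^{\pm y}$, where $y$ runs
through the doubles, the pairwise sums and the pairwise differences of $1,7,11$:
\begin{equation}\label{list}
2,\ 14,\ 22;\qquad 8,\ 12,\ 18;\qquad 6,\ 10,\ 4.
\end{equation}
Modulo $19$ and up to sign, these numbers are $2,5,3;\ 8,7,1;\ 6,9,4$. Thus each
nontrivial $19$-th root of unity occurs exactly once. In particular, $D$ separates roots.

For $x\in\ff_{19}^*$ set $\Sigma_x=\Delta^x+\Delta^{-x}=\diag(c_0,c_1,c_2)$.

\medskip
\noindent{\bf Claim 1.} {\it The numbers $c_j$ and $f_{\pm1}^t\Sigma_xf_{\pm1}$ are units of
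$\oo$.}

\begin{proof}
In characteristic two, $\bar\zeta^y+\bar\zeta^{-y}=0$ forces $19\mid y$. So the $c_j$ are
units. Next,
$$(f_1^t\Sigma_xf_1)(f_{-1}^t\Sigma_xf_{-1})
=\Big(\sum_j\nu^{2j}c_j\Big)\Big(\sum_j\nu^{-2j}c_j\Big)
=\sum_jc_j^2-\sum_{j<k}c_jc_k.$$
Modulo $2$, the right-hand side is the sum of $\zeta^{xy}+\zeta^{-xy}$ over the nine
numbers $y$ in (\ref{list}). This is the sum of all nontrivial $19$-th roots of unity,
which equals $-1$.
\end{proof}

\noindent{\bf Claim 2.} {\it The representation $\rho_z$ is injective for every
$z\in Z_\cc$.}

\begin{proof}
Write $z=P_0+\lambda P_1+\lambda^{-1}P_{-1}$ with $\lambda\in\cc^*$. Here the projectors
$P_k=\frac13f_kf_{-k}^t$ have entries in $\oo$. Since $M_z^{-1}=\frac12F\otimes z^{-1}$,
\begin{equation}\label{negative}
v(M_z)+v(M_z^{-1})=-v(2)-2|v(\lambda)|<0.
\end{equation}
Set $L_\pm=\lead(z^{\pm1})$ and $u=(1,1)^t$. One has
$$\lead(M_z^{\pm1})=uu^t\otimes L_\pm,\qquad
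(u^t\otimes1)\,\bar D^x\,(u\otimes1)=\bar\Sigma_x.$$
Hence the product of the leading terms of the factors in (\ref{word}) equals
\begin{equation}\label{lt3}
uu^t\otimes L_+\bar\Sigma_{x_1}L_-\bar\Sigma_{x_2}L_+\cdots
L_+\bar\Sigma_{x_{2s-1}}L_-.
\end{equation}

Case 1: $v(\lambda)=0$. Then $L_\pm$ are invertible. So are the $\bar\Sigma_x$, by Claim 1.
Hence (\ref{lt3}) is nonzero.

Case 2: $v(\lambda)\neq0$. Then $L_+$ and $L_-$ are, in some order, the rank one matrices
$\bar f_1\bar f_{-1}^{\,t}$ and $\bar f_{-1}\bar f_1^{\,t}$. So (\ref{lt3}) is a rank one
matrix multiplied by scalars of the form $\bar f_{\pm1}^{\,t}\bar\Sigma_x\bar f_{\pm1}$.
It is nonzero by Claim 1.

In both cases (\ref{product}) and (\ref{negative}) show that the product (\ref{word}) has
negative valuation. Proposition \ref{inj} applies.
\end{proof}

The first row $(r_0,r_1,r_2)$ of the circulant $R_\theta$ satisfies $r_0+r_1+r_2=1$ and
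$r_0r_1+r_1r_2+r_2r_0=0$. If one $r_j$ vanishes, then two of them do, and $R_\theta$ is a
power of $S_3$. So $R_\theta$ is generic when $3\theta\notin2\pi\zz$. The only scalar in
$Z$ is $1$. Theorem \ref{explicit} now follows from Claim 2 and Propositions
\ref{component} and \ref{dense}. \qed

\section{Proof of Theorems \ref{main} and \ref{linear}: plan and Main Technical Lemma}

\subsection{Motivation and the plan of the proof}

In the terms of Proposition \ref{pingpong}, Cases 1 and 2 above correspond to gaps at
$J=3$ and $J=1$. To apply this proposition to every $z$ in a torus of large dimension, we
need two facts. The first one is that $M_z$ and its inverse always have a gap at a common
place. This is the role of the Fourier matrix $F$.

\begin{lemma}\label{gap}
Suppose that $q=2$, or that $q$ is a sufficiently large power of an odd prime $p$
(depending on $p$ and $m$). Then for every $z\in Z_\cc$ there exists a $J$ such that both
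$M_z$ and $M_z^{-1}$ have a gap at $J$.
\end{lemma}

The second fact is transversality. Since $M_z$ normalizes $C$, the subspaces
$U(M_z^{\pm1})$ and $W(M_z^{\pm1})$ are invariant under the cyclic shift. There are only
finitely many such subspaces, whatever $z$ is. So one good choice of $\ell$ can serve all
parameters at once. Let $\ord_\ell p$ be the order of $p$ in $\ff_\ell^*$. The condition we
need is
\begin{equation}\label{order}
\ord_\ell p>2n^2\ell^{1-1/n}.
\end{equation}

\begin{lemma}[\bf Main Technical Lemma]\label{mtl}
Let (\ref{order}) hold. Then $D$ separates roots. If $U,W\subset\kappa^n$ are
$S_n$-invariant subspaces with $\dim U+\dim W=n$, then
$$\bar D^xU\cap W=0\quad\text{for every }x\in\ff_\ell^*.$$
\end{lemma}

The next lemma provides primes satisfying (\ref{order}). Let $\mathcal P$ be the set of the
thirteen odd primes from $3$ to $43$.

\begin{lemma}\label{sieve}
For every even $N\geq2$ there exist a $p\in\mathcal P$ and infinitely many primes
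$\ell\equiv1\pmod N$ such that $\ord_\ell p\geq(\ell-1)/N$.
\end{lemma}

\begin{proposition}\label{all}
Let $q$ be as in Lemma \ref{gap}, and let (\ref{order}) hold. Then $\rho_z$ is injective
for every $z\in Z_\cc$, and $\R$ is a stable component.
\end{proposition}

\begin{proof}[Proof modulo Lemmas \ref{gap} and \ref{mtl}]
Fix $z$ and a common gap $J$. Let $M$ be either $M_z$ or $M_z^{-1}$. For $c\in C$ one has
$cM=Mc'$ and $Mc=c''M$ with $c',c''\in C\subset GL_n(\oo)$. By (\ref{equiv}), the subspaces
$U(M)$ and $W(M)$ are $C$-invariant. Since $\epsilon S_n\in C$, they are $S_n$-invariant.
Their dimensions are $J$ and $n-J$. By Lemma \ref{mtl}, Proposition \ref{pingpong} applies
to every product (\ref{word}). So $\rho_z$ is injective, by Proposition \ref{inj}. The
second statement follows from Propositions \ref{component} and \ref{dense}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} modulo the lemmas]
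Fix a prime $m>\max\{d,43\}$. For each $p\in\mathcal P$ choose a power $q_p$ of $p$ as in
Lemma \ref{gap}. Apply Lemma \ref{sieve} with $N=2m\prod_{p\in\mathcal P}q_p$. For the
prime $p$ that it provides, set $q=q_p$ and $n=qm$. Every sufficiently large prime $\ell$
from that lemma satisfies $\ell\equiv1\pmod n$ and (\ref{order}). By Proposition
\ref{all}, $\R$ is a stable component. By Proposition \ref{component}, its conjugacy
classes form a torus of dimension $m-1\geq d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear} modulo the lemmas]
Take $q=2$ and $n=2m$. Under the hypothesis of the theorem, $\ord_\ell2\geq\ell/\ln\ell$
for all primes $\ell$ outside a set of relative density zero (\cite{EM}, by the method of
\cite{Ho}). The primes $\ell\equiv1\pmod n$ have positive relative density, so one of them
satisfies (\ref{order}). It remains to apply Propositions \ref{all} and \ref{component}.
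\end{proof}

\subsection{Common gaps. Proof of Lemma \ref{gap}}

Normalize the valuation by $v(\eta-1)=1$. For an integer $h\geq1$ let $h_{(p)}$ be the
largest power of $p$ dividing $h$. Then $v(\eta^h-1)=h_{(p)}$ for $0<h<q$. Set
$$\sigma_0=0,\qquad\sigma_j=\sum_{h=1}^jh_{(p)}.$$
This increasing sequence depends on $p$, but not on $q$.

\medskip
\noindent{\bf Claim.} {\it The exponents of $F$ are $\sigma_0,\dots,\sigma_{q-1}$.}

\begin{proof}
Let $N_k(y)=\prod_{h=0}^{k-1}(y-\eta^h)$. The polynomials $N_k$ and the monomials $y^k$,
$0\leq k<q$, are related by a unitriangular matrix over $\zz[\eta]$. So $F$ has the same
exponents as the matrix $(N_k(\eta^j))_{j,k}$. Its entries vanish for $j<k$. For $j\geq k$,
$$\frac{N_k(\eta^j)}{N_k(\eta^k)}=\prod_{h=0}^{k-1}\frac{\eta^{j-h}-1}{\eta^{k-h}-1}$$
is a Gaussian binomial coefficient, and so lies in $\zz[\eta]$. Hence this matrix is a
unitriangular matrix over $\oo$ times $\diag(N_k(\eta^k))$. Finally,
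$v(N_k(\eta^k))=\sum_{h=1}^kv(\eta^h-1)=\sigma_k$.
\end{proof}

As $p\nmid m$, the vectors $f_k$ form a basis of $\oo^m$. So the exponents of $z$ are the
numbers $\alpha_k=v(z_k)$. By the claim, those of $M_z$ are the $\sigma_j+\alpha_k$, and
those of $M_z^{-1}$ are their negatives. One has $\sigma_{q-1-j}=\sigma_{q-1}-\sigma_j$,
because $(q-h)_{(p)}=h_{(p)}$ for $0<h<q$. Therefore, up to adding a constant, the
exponents of $M_z^{\pm1}$ are
\begin{equation}\label{exponents}
\sigma_j+\delta^\pm_k\qquad(0\leq j<q,\ k\in\zz/m),
\end{equation}
where $\delta^+_k=\alpha_k-\min_i\alpha_i$ and $\delta^-_k=\max_i\alpha_i-\alpha_k$.

\medskip
Case 1: $q=2$. Then $\alpha_{-k}=-\alpha_k$, so the two collections (\ref{exponents})
coincide. Their members are not all equal, since $\sigma_0\neq\sigma_1$. Hence they have a
common gap.

\medskip
Case 2: $q$ is odd. Choose $2m+1$ powers $r$ of $p$ such that the intervals
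$[r,\sigma_{mr}]$ are pairwise disjoint. This choice depends only on $p$ and $m$. We require
that $q>mr$ for each of them.

Given $z$, one of these intervals contains none of the $2m$ numbers $\delta_k^\pm$. Fix
the corresponding $r$, and set
$$m_\pm=\#\{k\mid\delta^\pm_k<r\},\qquad J=m_+m_-r.$$
Then $1\leq m_\pm\leq m$, and so $0<J<mq=n$. Let us count the pairs $(j,k)$ for which
\begin{equation}\label{count}
\sigma_j+\delta^+_k<\sigma_{m_-r}.
\end{equation}
If $\delta^+_k\geq r$, then $\delta^+_k>\sigma_{mr}$, and (\ref{count}) fails. It also fails
if $j\geq m_-r$. If $\delta^+_k<r$ and $j<m_-r$, then it holds, because
$$\sigma_{m_-r}-\sigma_j\geq(m_-r)_{(p)}\geq r.$$
Since $m_-r<q$, exactly $J$ pairs satisfy (\ref{count}). Thus $M_z$ has a gap at $J$.
Exchanging the signs shows that $M_z^{-1}$ has a gap at the same $J$. Lemma \ref{gap} is
proved. \qed

\subsection{Transversality. Proof of Main Technical Lemma \ref{mtl}}

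Let $\xi=e^{2\pi i/n}$, and let $\phi:\zz[\xi]\to\ff_\ell$ be the ring homomorphism with
$\phi(\xi)=\omega$. Inequality (\ref{order}) implies $\ell>(2n^2)^n$. The norm of an element
of $\ker\phi$ is divisible by $\ell$, while a sum of at most $2n$ roots of unity has norm
at most $(2n)^n$ in absolute value. Hence
\begin{equation}\label{lift}
\text{$\phi$ does not vanish on a nonzero sum of at most $2n$ terms $\pm\xi^t$.}
\end{equation}

\emph{Step 1: separation of roots.} The operator $\Ad D$ multiplies the matrix entry
$(s,t)$ by $\zeta^{\phi(\xi^s-\xi^t)}$, which is not $1$ for $s\neq t$. Suppose that two
off-diagonal positions $(s,t)$ and $(s',t')$ give the same multiplier. By (\ref{lift}),
$\xi^s-\xi^t=\xi^{s'}-\xi^{t'}$. A nonzero sum of two complex numbers of modulus one
determines them up to order. So either $(s',t')=(s,t)$, or $\xi^{s'}=-\xi^t$ and
$\xi^{t'}=-\xi^s$. The second alternative is impossible for odd $n$. For $q=2$ it means
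that $(s',t')=(t+m,s+m)$, and these two positions belong to the same root of
$\mathfrak{sp}_{2m}$. Thus $D$ separates roots.

\medskip
\emph{Step 2: the determinant.} Let $J=\dim U$. We may assume that $0<J<n$. Identify
$\kappa^n$ with $\kappa[y]/(y^n-1)$ by $e_t=y^t$. Then $U$ and $W$ are ideals, generated by
monic divisors $f$ and $g$ of $y^n-1=(y^m-1)^q$, of degrees $n-J$ and $J$. Their
coefficients lie in the field $\kappa_0=\ff_p(\bar\nu)$, which has degree at most $m$ over
$\ff_p$. Take the bases
$$f,\ yf,\ \dots,\ y^{J-1}f\quad\text{of }U,\qquad g,\ yg,\ \dots,\ y^{n-J-1}g\quad
\text{of }W.$$
Set $I_0=\{0,\dots,J-1\}$. The minor of the first basis on the rows $I_0$ is
$f(0)^J\neq0$. The minor of the second one on the remaining rows is $1$.

Apply $\bar D^x$ to the first basis, adjoin the second one, and let $\Theta$ be the
determinant of these $n$ vectors. We have to prove that $\Theta\neq0$. The Laplace
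expansion gives
\begin{equation}\label{laplace}
\Theta=\sum_{I\subset\zz/n,\ |I|=J}c_I\,\bar\zeta^{\,x\phi(\lambda_I)},\qquad
\lambda_I=\sum_{t\in I}\xi^t,\qquad c_I\in\kappa_0,\quad c_{I_0}\neq0.
\end{equation}

\emph{Step 3: an isolated exponent.} The function
$t\mapsto\cos\frac{2\pi}{n}\big(t-\frac{J-1}2\big)$ on $\zz/n$ is strictly larger at each
point of $I_0$ than at each point outside $I_0$. So among the subsets $I$ of cardinality
$J$, the set $I_0$ is the unique one maximizing the real part of
$e^{-\pi i(J-1)/n}\lambda_I$. Hence $\lambda_I\neq\lambda_{I_0}$ for $I\neq I_0$. By
(\ref{lift}),
\begin{equation}\label{isolated}
\phi(\lambda_I)\neq\phi(\lambda_{I_0})\quad\text{for }I\neq I_0,\ |I|=J.
\end{equation}

\emph{Step 4: lowering the degree.} The vectors in $\zz^n$ whose reductions modulo $\ell$
are proportional to $(\omega^t)_t$ form a lattice of covolume $\ell^{n-1}$. By Minkowski's
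theorem, it contains a nonzero vector $(h_t)_t$ with $|h_t|\leq\ell^{1-1/n}<\ell$. Thus
$h_t\equiv h\omega^t\pmod\ell$ for some $h\in\ff_\ell^*$.

Let $\beta\in\kappa$ be the primitive $\ell$-th root of unity with
$\beta^h=\bar\zeta^{\,x}$. Set $h_I=\sum_{t\in I}h_t$, so that
$h_I\equiv h\phi(\lambda_I)\pmod\ell$. By (\ref{laplace}),
$$\Theta=Q(\beta),\qquad Q(y)=\sum_Ic_Iy^{h_I}\in\kappa_0[y,y^{-1}].$$
By (\ref{isolated}), the coefficient of $y^{h_{I_0}}$ in $Q$ is $c_{I_0}\neq0$. So $Q$ is a
power of $y$ times a nonzero polynomial of degree at most $2n\ell^{1-1/n}$. On the other
hand, $\beta$ has degree $\ord_\ell p$ over $\ff_p$. By (\ref{order}), its degree over
$\kappa_0$ is at least
$$\frac{\ord_\ell p}{m}>2n\ell^{1-1/n}.$$
Hence $Q(\beta)\neq0$. Lemma \ref{mtl} is proved. \qed

\section{Large multiplicative orders: proof of Lemma \ref{sieve}}

We follow \cite{GM}, adding a congruence condition. The number $N$ is fixed, and
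$x\to\infty$.

\medskip
\noindent{\bf Claim 1.} {\it There are $\gg x/\ln^2x$ primes $\ell\leq x$ such that
$\ell\equiv1\pmod N$ and $(\ell-1)/N$ has no prime factor less than $x^{0.22}$.}

\begin{proof}
Sieve the numbers $(\ell-1)/N$, where $\ell\leq x$ runs over the primes congruent to $1$
modulo $N$. Let $\varphi$ be Euler's function. The number of them divisible by $k$ is
$$\pi(x;Nk,1)=g(k)\frac{\operatorname{li}x}{\varphi(N)}+r_k,\qquad
g(k)=\frac{\varphi(N)}{\varphi(Nk)}.$$
By the Bombieri--Vinogradov theorem, $\sum_{k\leq x^{0.49}}|r_k|=O(x/\ln^3x)$. The function
$g$ is multiplicative. At a prime $r$ it equals $1/r$ if $r\mid N$, and $1/(r-1)$ otherwise.
As $N$ is even, $g(r)\leq1/2$, and this is a sieve of dimension one. The lower bound of the
linear sieve \cite[Chapters 11 and 12]{FI} gives at least
$$\frac{\operatorname{li}x}{\varphi(N)}\,\big(f(s)-o(1)\big)\prod_{r<x^{0.22}}(1-g(r))
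-\sum_{k\leq x^{0.49}}|r_k|,\qquad s=\frac{0.49}{0.22},$$
primes with the required property. Here the lower sieve function $f$ is positive for $s>2$,
and the product over the primes $r$ is $\gg1/\ln x$.
\end{proof}

\noindent{\bf Claim 2.} {\it Let $p_1,\dots,p_4\in\mathcal P$ be distinct. There are
$O(y^{5/4})$ primes $\ell>43$ such that $p_1,\dots,p_4$ generate a subgroup of order at
most $y$ in $\ff_\ell^*$.}

\begin{proof}
By the pigeonhole principle, such an $\ell$ divides the numerator of
$p_1^{e_1}\cdots p_4^{e_4}-1$ for some nonzero integer vector $(e_i)$ with
$|e_i|\leq y^{1/4}$. There are $O(y)$ such numerators. Each one is nonzero and has
$O(y^{1/4})$ prime factors.
\end{proof}

Take $y=x^{0.78}$, so that $y^{5/4}=x^{0.975}$. We are left with $\gg x/\ln^2x$ primes
$\ell$ as in Claim 1, modulo which any four elements of $\mathcal P$ generate a subgroup of
order greater than $x^{0.78}$. Fix such an $\ell$.

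The number $(\ell-1)/N$ has at most four prime factors $r$. For each of them the $r$-th
powers form a subgroup of order at most $x^{0.78}$ in $\ff_\ell^*$, which therefore
contains at most three elements of $\mathcal P$. As $13>4\cdot3$, some $p\in\mathcal P$
lies in none of these subgroups. The index of $\langle p\rangle$ in $\ff_\ell^*$ is then
prime to $(\ell-1)/N$, so it divides $N$. Since $\mathcal P$ is finite, the same $p$ occurs
for infinitely many $\ell$. This proves Lemma \ref{sieve} and completes the proof of
Theorem \ref{main}. \qed

\section{Complex groups: proof of the Addendum}

The component $\R_\cc$ was described in Proposition \ref{component}. All its
representations are injective, by Claim 2 of Section 3 and Proposition \ref{all}. It
remains to find dense and discrete ones.

\subsection{Dense representations}

Fix a generic $z^0\in Z$ and a free subgroup $\G_0\subset\G$ of finite index. Then
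$\rho_{z^0}(\G_0)$ is dense in $G$. Let $\Omega\subset G_\cc$ be an open Zassenhaus
neighborhood of the identity: a discrete group generated by elements of $\Omega$ is
nilpotent \cite[Theorem 8.16]{Ra}. Choose two noncommuting elements of $\G_0$ whose images
under $\rho_{z^0}$ lie in $\Omega$. Their images under $\rho_z$ stay in $\Omega$ for all $z$
in a neighborhood $O\subset Z_\cc$ of $z^0$, which we take to consist of generic elements.
These images generate a nonabelian free group. So $\rho_z$ is nondiscrete for $z\in O$.

Let $z\in O$, and let $\mathfrak h\neq0$ be the real Lie algebra of the closure of
$\rho_z(\G)$. By Proposition \ref{dense}, the invariant complex subspaces
$\mathfrak h+i\mathfrak h$ and $\mathfrak h\cap i\mathfrak h$ are ideals of $\mathfrak g$.
Thus either $\rho_z$ is dense in $G_\cc$, or $\mathfrak h$ is a real form of $\mathfrak g$.
In the second case all the traces $\tr\Ad\rho_z(\gamma)$ are real.

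Some function $z\mapsto\tr\Ad\rho_z(\gamma)$ is nonconstant on $Z_\cc$. Otherwise the
spectrum of each $\Ad\rho_z(\gamma)$ would be constant. Then $\tr\rho_z(\gamma)$ would take
finitely many values, and so would be constant, contradicting Proposition \ref{component}.
A nonconstant holomorphic function takes a nonreal value at some $z\in O$. For this $z$
the representation $\rho_z$ is dense in $G_\cc$.

\subsection{Discrete representations}

Set $P_\pm=\frac1mf_{\pm1}f_{\mp1}^t$ and $E_\pm=\cc^q\otimes f_{\pm1}$. Consider
$$z=\lambda P_++\lambda^{-1}P_-+(1-P_+-P_-)\in Z_\cc.$$
For $x\in\ff_\ell^*$, the map $(1\otimes P_\mp)D^x:E_\pm\to E_\mp$ is diagonal in the
natural bases. Each diagonal entry is a sum of $m$ distinct primitive $\ell$-th roots of
unity with coefficients in $\qq(\nu)^*$. These roots are linearly independent over
$\qq(\nu)$, so the map is invertible.

Let $|\lambda|\to\infty$ in the usual absolute value. For $x,y\in\ff_\ell^*$,
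$$\lambda^{-2}\rho_z(a^xb^y)\to D^x(F\otimes P_+)D^y(F^{-1}\otimes P_-).$$
By the above invertibility, the limit has kernel $K=\ker(1\otimes P_-)$ and image $D^xE_+$,
and $D^xE_+\cap K=0$. Choose a closed cone, invariant under complex scalars, that meets
$K$ only at $0$ and contains all the sets $D^xE_+\setminus\{0\}$, $x\in\ff_\ell^*$, in its
interior. For large $|\lambda|$, each $\rho_z(a^xb^y)$ maps this cone to itself and at least
doubles the norms of its vectors. So a product of $s$ such matrices has norm at least $2^s$.

Every element of $\G$ lies in $BwA$, where $w$ is a product of $s\geq0$ elements $a^xb^y$.
Hence only finitely many elements of $\G$ are mapped into any bounded set, and $\rho_z$ is
discrete. The addendum is proved. \qed

\end{document}
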